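# Finite Sample Inference in Linear Panel Data Models with Interactive Fixed Effects and Unknown Two-Way Dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper constructs confidence sets for the coefficients of a linear panel model with interactive fixed effects whose coverage is guaranteed in finite samples. The factors may have any strength, a lagged outcome may be present, and the errors may have any separable pattern of cross-sectional and serial dependence. Neither the factors nor any covariance matrix is estimated. Instead, the panel is reduced to a $T\times T$ matrix of regression coefficients, and a sign test is applied to the eigenvalues of its symmetric part. In the static model with symmetric errors and $T$ fixed, the resulting interval is $\sqrt n$ consistent for exactly those $T$ at which any valid interval can be consistent. With normal errors, at most $R$ factors and $T$ large, its length is of order $(R+\sqrt{\log T})/\sqrt{nT}$. This remains true under unit roots, and when a number of covariance eigenvalues proportional to $T$ is left unrestricted. A lower bound shows that the rate is optimal up to the term $\sqrt{\log T}$, even if the covariances are known.

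## 1. Introduction

This paper concerns inference in panels whose unobserved heterogeneity has a factor structure. For $n$ units observed in periods $t=1,\dots,T$, the outcomes satisfy
$$y_t=\alpha y_{t-1}+X_t\beta+\Lambda f_t+\varepsilon_t. \tag{1.1}$$
Here $X_t$ holds $K$ strictly exogenous covariates, $\Lambda$ and $f_t$ are unobserved loadings and factors, and $\varepsilon_t$ is an error vector. The aim is a confidence set for $\theta:=(\alpha,\beta^\top)^\top$.

Two difficulties stand in the way. First, a factor can be too weak to estimate and still be strong enough to bias the coefficients. Second, the errors are usually dependent both across units and over time. The econometrician then sees a single draw of the error matrix, from which a standard error cannot in general be recovered.

Existing methods address at most one of these difficulties. The distribution theory of Bai (2009) and Moon and Weidner (2015) needs strong factors and large $T$. For short panels, the approaches of Pesaran (2006) and Ahn, Lee and Schmidt (2013) rest on rank conditions. Higgins (2021), the starting point of this paper, projects the model onto the column space of the covariates. This gives an estimator that is asymptotically normal and unbiased with $T$ fixed, under weak separable dependence. That theorem requires a known number of strong factors, and its limiting variance involves the unknown $n\times n$ error covariance.

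Weak factors have been treated in large panels. Zhu (2019) obtains the rate $1/\sqrt{nT}$ under independent homoskedastic normal errors. Armstrong, Weidner and Zeleneev (2025) give bias-aware intervals for static models with weakly dependent errors and a consistent standard error. These reach the rate $1/\sqrt{nT}$ when $n$ and $T$ are comparable, and the authors note that the available fixed $T$ methods do not remain valid under weak factors. Chen and Freeman (2026) obtain normal inference when the factors exceed a strength threshold.

Methods that are robust to dependence need a long weakly dependent time series (Driscoll and Kraay, 1998), known independent groups (Ibragimov and Müller, 2010; Canay, Romano and Shaikh, 2017), or exchangeability (Guo, Toulis and Wang, 2026). They do not allow for confounding factors.

The present paper handles both difficulties with one statistic: the number of positive eigenvalues of a $T\times T$ matrix, less the number of negative ones. A factor of any size moves this count by at most two, and its random fluctuation can be bounded without knowing the dependence. Given an upper bound $R$ on the number of factors, four results follow.

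1. The confidence set has at least its nominal coverage in finite samples (Theorem 1). In the static model its endpoints are two eigenvalues.
2. With $T$ fixed, valid and consistent distribution-free intervals exist if and only if an explicit binomial inequality holds. The proposed interval is then one of them (Theorem 2).
3. Under normality its length is of order $(R+\sqrt{\log T})/\sqrt{nT}$, including under strong dependence in both dimensions (Theorem 3).
4. Every valid interval has expected length at least a constant times $R+1$ generalised least squares standard errors (Theorem 4).

**Outline**: Section 2 defines the procedure. Section 3 establishes its coverage and Section 4 studies its length. Section 5 varies the assumptions, and Section 6 concludes. The main proofs are in the appendices.

**Notation**: The spectral and Frobenius norms are $\|A\|_2$ and $\|A\|_F$, and $\langle A,B\rangle:=\mathrm{tr}(A^\top B)$. For a square matrix, $\mathrm{sym}(A):=(A+A^\top)/2$. Eigenvalues of symmetric matrices are ordered $\mu_1\ge\mu_2\ge\dots$, and $\succeq$ is the positive semidefinite order. The $t$-th coordinate vector is $e_t$. A standard normal matrix has independent $\mathcal N(0,1)$ entries, and $\mathrm{Bin}_T$ is a binomial variable with parameters $(T,1/2)$. Finally,
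$$v_T:=\tfrac54+4\log T .$$

## 2. Inference Approach

### 2.1 Transformation

Let $Y:=(y_1,\dots,y_T)$ and $Y_L:=(y_0,\dots,y_{T-1})$. From now on, $X_k$ denotes the $n\times T$ matrix of the $k$-th covariate. With a superscript $0$ marking true values, the model is
$$Y=\alpha^0Y_L+\sum_{k=1}^K\beta_k^0X_k+\Gamma+\varepsilon, \tag{2.1}$$
where $\Gamma:=\Lambda(f_1,\dots,f_T)$. The model is called *static* if $\alpha^0$ is known to be zero.

Let $\mathscr X:=(X_1,\dots,X_K)$ have full column rank, and partition
$$\mathscr X(\mathscr X^\top\mathscr X)^{-1}=:(A_1,\dots,A_K)$$
into $n\times T$ blocks. Then $A_k^\top X_l$ equals $I_T$ if $k=l$ and is zero otherwise. Define
$$B_k(\alpha):=A_k^\top(Y-\alpha Y_L),\qquad M_k:=A_k^\top\varepsilon .$$
This is a rescaling of the transformation in Higgins (2021), and $B_k(0)$ is a block of the reduced form matrix of Chamberlain (1982). At the true value,
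$$B_k(\alpha^0)-\beta_k^0I_T=A_k^\top\Gamma+M_k. \tag{2.2}$$

One more matrix is used for the autoregressive coefficient. Put $q:=\lfloor T/2\rfloor$, $J_1:=(e_1,e_3,\dots,e_{2q-1})$ and $J_2:=(e_2,e_4,\dots,e_{2q})$. Define
$$B_0(\alpha):=J_1^\top B_1(\alpha)J_2,\qquad M_0:=J_1^\top M_1J_2 .$$
Since $J_1^\top J_2=0$, the slopes drop out:
$$B_0(\alpha^0)=J_1^\top A_1^\top\Gamma J_2+M_0. \tag{2.3}$$

### 2.2 Counting Eigenvalues

Each diagonal entry of $B_k(\alpha^0)$ estimates $\beta_k^0$ from a single period. A sign test on these entries would fail, because they are correlated and one factor can bias all of them. Eigenvalues behave better.

For a square matrix $A$, let the *signature* $\mathrm{sig}(A)$ be the number of positive eigenvalues of $\mathrm{sym}(A)$ minus the number of negative ones. It has four properties.

- **(S1)** $\mathrm{sig}(-A)=-\mathrm{sig}(A)$.
- **(S2)** $|\mathrm{sig}(A)-\mathrm{sig}(A^*)|\le2\,\mathrm{rank}(A-A^*)$.
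- **(S3)** If $\mathrm{sym}(A)\succeq\mathrm{sym}(A^*)$, then $\mathrm{sig}(A)\ge\mathrm{sig}(A^*)$.
- **(S4)** $\mathrm{sig}(D^\top AD)=\mathrm{sig}(A)$ for invertible $D$.

Property (S2) follows from interlacing, since the symmetric part of a rank one matrix has at most one eigenvalue of each sign. Properties (S3) and (S4) are Weyl's monotonicity theorem and Sylvester's law of inertia.

### 2.3 Confidence Sets

Let the critical value $m$ be a positive integer with the same parity as $T$. The confidence set for $\theta$ is
$$\hat{\mathcal C}:=\Big\{\theta:\ |\mathrm{sig}(B_0(\alpha))|<2R+m,\ \ |\mathrm{sig}(B_k(\alpha)-\beta_kI_T)|<2R+m\ \text{ for }k=1,\dots,K\Big\}.$$

In the static model each slope can be treated on its own. Let $\hat\mu_1\ge\dots\ge\hat\mu_T$ be the eigenvalues of $\mathrm{sym}(A_k^\top Y)$, and define
$$\hat I_k:=[\hat\mu_{T+1-\ell},\ \hat\mu_\ell],\qquad \ell:=\frac{T-m}{2}-R+1, \tag{2.4}$$
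with $\hat I_k:=\mathbb R$ if $\ell\le0$. Every $b\notin\hat I_k$ satisfies $|\mathrm{sig}(A_k^\top Y-bI_T)|\ge2R+m$. The associated estimator $\hat\beta_k$ is the median of these eigenvalues, and it does not depend on $R$ or $m$.

**Remark 1.** Only the rank of $\Gamma$ will be used. If equation (1.1) fails in an arbitrary way for $b$ units or in $b$ periods, it is enough to raise $R$ by $b$.

## 3. Coverage

All statements are conditional on the covariates.

**Assumption MD (Model).** Equation (2.1) holds, $\mathscr X$ has full column rank, and $\mathrm{rank}(\Gamma)\le R$.

As in Higgins (2021), this requires $TK\le n$. The factor term and the initial condition may depend in any way on the covariates and on the errors. No restriction is placed on $\theta^0$.

**Assumption SY (Symmetric Errors).** The errors are $\varepsilon=\eta\Psi$, where $\Psi$ is an unknown nonrandom $T\times T$ matrix. The distribution of $\eta=(\eta_1,\dots,\eta_T)$ is unchanged when any column is multiplied by $-1$.

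For example, the innovations $\eta_t$ may be independent and symmetric, with arbitrary and time-varying cross-sectional dependence. They need have no moments. The filter $\Psi$ is common to all units and is otherwise arbitrary. The separable errors of Higgins (2021) are covered whenever their underlying shocks are symmetric.

**Assumption GA (Gaussian Errors).** The errors are $\varepsilon=\Sigma_n^{1/2}U\Sigma_T^{1/2}$, where $U$ is standard normal and $\Sigma_n$ and $\Sigma_T$ are unknown positive semidefinite matrices.

Assumption GA implies Assumption SY. Under the weaker of the two, the usual binomial critical values apply.

**Proposition 1 (Binomial Bound).** *Let Assumption SY hold, and let $A$ and $J$ be nonrandom matrices for which $A^\top\varepsilon J$ is square. For every positive integer $m$ with the parity of $T$,*
$$\Pr\big(|\mathrm{sig}(A^\top\varepsilon J)|\ge m\big)\le2\Pr\big(\mathrm{Bin}_T\le(T-m)/2\big). \tag{3.1}$$

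Equality holds for a $T\times T$ diagonal matrix of independent signs. The critical value implied by (3.1) is of order $\sqrt T$. The next proposition is the tool that reduces this under normality. Let $\mathcal L$ be the class of Borel functions on $\mathbb R^{n\times T}$ that satisfy $|f(A)-f(A^*)|\le\mathrm{rank}(A-A^*)$.

**Proposition 2 (Gaussian Bounds).** *Let $U$ be an $n\times T$ standard normal matrix, let $H$ be a nonrandom $n\times T$ matrix, and let $f\in\mathcal L$.*

*(i) $|\mathbb Ef(U+H)-\mathbb Ef(U)|\le2\|H\|_F$.*

*(ii) $\mathrm{Var}\,f(U)\le v_T$.*

*(iii) There is a coupling of $U$ with another standard normal matrix $U^*$ such that $\mathbb E\,\mathrm{rank}(U+H-U^*)\le2\|H\|_F$.*

Rank inequalities are a familiar route to concentration for random matrices; see Chatterjee (2007) and Guntuboyina and Leeb (2009). The bounded differences argument used in the latter gives a variance of order $T$. The order $\log T$ cannot be improved, since eigenvalue counts of the Gaussian orthogonal ensemble attain it (O'Rourke, 2010).

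For $p\in(0,1)$, define two critical values among the positive integers with the parity of $T$:

- $m_S(p)$ is the smallest for which the right side of (3.1) is at most $p$;
- $m_G(p)$ is the smallest that is at least $2\sqrt{v_T/p}$.

**Theorem 1 (Coverage).** *Let Assumption MD hold. Put $m(p):=m_S(p)$ under Assumption SY, and $m(p):=\min\{m_S(p),m_G(p)\}$ under Assumption GA.*

*(i) In the static model, with $m=m(p)$, $\ \Pr(\beta_k^0\in\hat I_k)\ge1-p$.*

*(ii) In the dynamic model, with $m=m(p/(K+1))$, $\ \Pr(\theta^0\in\hat{\mathcal C})\ge1-p$.*

These choices of $m$ are used from here on. Part (ii) holds for unit root and explosive values of $\alpha^0$, and also when $\alpha^0$ is not identified.

## 4. Length

Call $\delta>0$ a *$j$-margin* of a square matrix $M$ if
$$\mathrm{sig}(M+\delta I)\ge j\quad\text{and}\quad\mathrm{sig}(M-\delta I)\le-j .$$
The following deterministic result bounds the confidence sets by margins of the transformed errors. The size of the factors plays no part.

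**Proposition 3 (Radius).** *Let Assumption MD hold.*

*(i) In the static model, if $\delta$ is a $(4R+m)$-margin of $M_k$, then $\hat I_k\subseteq[\beta_k^0-\delta,\beta_k^0+\delta]$.*

*(ii) In the dynamic model, suppose that $|\alpha^0|<1$, $\beta_1^0\ne0$ and*
$$\max_{1\le k\le K}\|M_k\|_2\le\tfrac14(1-|\alpha^0|)|\beta_1^0|. \tag{4.1}$$
*If $\delta$ is a $(4R+2+m)$-margin of each of $M_0,\dots,M_K$, then every $\theta\in\hat{\mathcal C}$ satisfies*
$$|\alpha-\alpha^0|\le\frac{4\delta}{|\beta_1^0|},\qquad|\beta_k-\beta_k^0|\le\Big(2+\frac{4|\beta_k^0|}{(1-|\alpha^0|)|\beta_1^0|}\Big)\delta. \tag{4.2}$$

The condition $\beta_1^0\neq0$ appears because lags of the first covariate act as instruments for the lagged outcome.

### 4.1 Length: Fixed $T$

Let $T$ be fixed, let $n\to\infty$, and let the smallest eigenvalue of $\mathscr X^\top\mathscr X/n$ be bounded away from zero. If the matrices $\mathbb E[\varepsilon_t\varepsilon_t^\top]$ have bounded eigenvalues, then $\mathbb E\|M_k\|_F^2=\mathcal O(1/n)$.

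Call a sequence of intervals for $\beta_k$ *valid* if its coverage has lower limit at least $1-p$ along every sequence of static models satisfying Assumptions MD and SY. Call it *consistent* if both endpoints converge in probability to $\beta_k^0$ whenever $\varepsilon$ is standard normal and $\Gamma$ is nonrandom with rank at most $R$.

**Theorem 2 (Fixed $T$).** *In the static model, a valid and consistent sequence of intervals exists if and only if*
$$2\Pr(\mathrm{Bin}_T\le2R)\le p. \tag{4.3}$$
*When (4.3) holds, $\hat I_k$ with $m=m_S(p)$ is such a sequence, and it lies within distance $\|M_k\|_2$ of $\beta_k^0$ for every $\Gamma$ of rank at most $R$.*

Under weak dependence the interval therefore has length $\mathcal O_p(n^{-1/2})$, uniformly over the factors. Table 1 reports the number of periods that (4.3) requires.

**Table 1: Smallest $T$ satisfying (4.3)**

| | $R=0$ | $R=1$ | $R=2$ | $R=3$ |
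|---|---|---|---|---|
| $p=0.10$ | 5 | 11 | 16 | 21 |
| $p=0.05$ | 6 | 12 | 17 | 23 |

Every $\delta>\|M\|_2$ is a $j$-margin of $M$ when $j$ does not exceed the dimension of $M$. So in the dynamic model with $|\alpha^0|<1$ and $\beta_1^0\neq0$, Proposition 3(ii) gives $\hat{\mathcal C}$ a diameter of $\mathcal O_p(n^{-1/2})$ under weak dependence, provided $4R+2+m\le\lfloor T/2\rfloor$. This last condition is only sufficient, and it calls for several dozen periods.

### 4.2 Length: Large $T$

The norm $\|M_k\|_2$ is typically of order $\sqrt{T/n}$, and it is much larger under strong dependence. A sharper bound comes from the spacing of the central eigenvalues.

**Assumption SP (Spectra).** The matrices $\mathscr X^\top\mathscr X/n$, $\Sigma_n$ and $\Sigma_T$ are nonsingular, and each has at most $T/200$ eigenvalues outside $[1/C_0,C_0]$.

The exceptional eigenvalues may be arbitrarily large or small. The covariates may therefore have a factor structure of their own. The errors may contain a number of strong common shocks proportional to $T$, and these need not be counted in $R$.

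Random walk errors also qualify, with $C_0$ independent of $T$. In that case $\Sigma_T^{-1}$ has eigenvalues $4\sin^2((2j-1)\pi/(4T+2))$ for $j=1,\dots,T$.

**Proposition 4 (Spacing).** *Let $M=P^{1/2}UQ^{1/2}$, where $U$ is $q\times q$ standard normal. Suppose that $P$ and $Q$ are positive definite and that each has at most $q/16$ eigenvalues outside $[1/\kappa,1]$. There is an absolute constant $C_1$ such that, for $0<\delta\le16\kappa\sqrt q$,*
$$\mathbb E\,\mathrm{sig}(M+\delta I)\ge\frac{\delta\sqrt q}{256\kappa}-C_1\sqrt{v_q}.$$

Together with Theorem 1, the next theorem is the main result of the paper.

**Theorem 3 (Length).** *Let Assumptions MD, GA and SP hold, and let $\gamma\in(0,1)$. There are constants $c,C>0$, depending only on $(C_0,K,p,\gamma)$, with the following property. Suppose that $R+\sqrt{v_T}\le cT$, and put*
$$\delta:=C\,\frac{R+\sqrt{v_T}}{\sqrt{nT}} .$$

*(i) In the static model, $\hat I_k\subseteq[\beta_k^0-\delta,\beta_k^0+\delta]$ with probability at least $1-\gamma$.*

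*(ii) In the dynamic model with $|\alpha^0|<1$ and $\beta_1^0\ne0$, the bounds (4.2) hold throughout $\hat{\mathcal C}$ with probability at least $1-\gamma-\Pr(\text{(4.1) fails})$.*

For fixed $\theta^0$, the last probability vanishes if $T/n\to0$ and the norms of $\Sigma_n$, $\Sigma_T$ and $(\mathscr X^\top\mathscr X/n)^{-1}$ are bounded. Part (i) places no condition on the relative growth of $n$ and $T$ beyond Assumptions MD and SP.

The median eigenvalue lies in $\hat I_k$ for every choice of $R$. This gives the following corollary.

**Corollary 1 (Estimation).** *In the static model, let Assumptions MD, GA and SP hold with $\mathrm{rank}(\Gamma)\le R^0$. If $T\to\infty$ and $R^0/T\to0$, then*
$$\hat\beta_k-\beta_k^0=\mathcal O_p\Big(\frac{R^0+\sqrt{\log T}}{\sqrt{nT}}\Big).$$

Without a condition on factor strength, the best rate in Higgins (2021) is $n^{-1/2}$, obtained under independent standard normal errors. Like the nuclear norm estimator of Moon and Weidner (2018), $\hat\beta_k$ needs no bound on the number of factors as an input. It is also available in closed form.

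### 4.3 Lower Bound

Let $\mathrm{se}_k$ be the standard deviation of the generalised least squares estimator of $\beta_k$ in the static model with no factors and known covariances.

**Theorem 4 (Lower Bound).** *Fix the covariates and nonsingular matrices $\Sigma_n$ and $\Sigma_T$. Let $I$ be any interval, which may use these matrices, that covers $\beta_k^0$ with probability at least $1-p$ in every static model satisfying Assumptions MD and GA with these covariances. Then, at $\Gamma=0$ and for every $\beta^0$,*
$$\mathbb E[\mathrm{length}(I)]\ge\tfrac12(1-p)^2(R+1)\,\mathrm{se}_k .$$

With identity covariances, $\mathrm{se}_k\ge1/\|X_k\|_F$, which is of order $1/\sqrt{nT}$ in standard designs. Hence Theorem 3(i) is rate optimal when $R\ge\sqrt{\log T}$, and it is always within a factor of order $\sqrt{\log T}$ of optimal. In terms of rates, not knowing $\Sigma_n$ and $\Sigma_T$ costs no more than allowing for $\sqrt{\log T}$ additional factors.

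**Remark 2.** Theorem 4 and the necessity part of Theorem 2 use the fact that Assumption MD lets $\Gamma$ depend on $\varepsilon$. The general consistency result of Higgins (2021) allows such dependence too.

## 5. Further Matter

### 5.1 Factors Independent of the Errors

If $\Gamma$ is independent of $\varepsilon$, the threshold $2R+m$ in the signature tests can be lowered to $R+m$. To see this, condition on $\Gamma$. Let the columns of $V$ be an orthonormal basis of a subspace of codimension $R$ that is annihilated by the factor term in (2.2) or (2.3). By interlacing, the signature being tested differs by at most $R$ from $\mathrm{sig}(V^\top M_kV)$. Propositions 1 and 2 apply to this last quantity.

### 5.2 Skewed Errors

With $T$ fixed, symmetry can be dropped asymptotically. Suppose that $\varepsilon=\Sigma_n^{1/2}U\Sigma_T^{1/2}$, where the entries of $U$ are independent draws from a fixed distribution with mean zero and variance one. As in Assumption ER\* of Higgins (2021), let both square roots have bounded absolute row sums and eigenvalues bounded away from zero. Suppose also that the eigenvalues of $\mathscr X^\top\mathscr X/n$ are bounded above and away from zero, and that the entries of $\mathscr X$ are uniformly $o(\sqrt n)$.

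By the Lindeberg–Feller theorem, every subsequence has a further subsequence along which $\sqrt nM_k$ converges in distribution to a normal matrix with nonsingular separable covariance. The signature is almost surely continuous at this limit. The bounds of Theorem 1 therefore hold as $n\to\infty$.

### 5.3 Nonseparable Errors

Suppose that in Assumption GA the covariance of $\mathrm{vec}(U)$ is only known to lie between $I$ and $(1+\kappa)I$. Write $U=U_0+Z$, where $U_0$ is standard normal and $Z$ is an independent normal matrix with covariance at most $\kappa I$.

For $f\in\mathcal L$, Proposition 2(i) shows that $z\mapsto\mathbb Ef(U_0+z)$ is $2$-Lipschitz. The Gaussian Poincaré inequality and Proposition 2(ii) then give $\mathrm{Var}\,f(U)\le v_T+4\kappa$. So Theorem 1 holds with $m(p):=m_G(p)$, once $v_T$ is replaced by $v_T+4\kappa$.

## 6. Conclusion

This paper shows that inference on the coefficients of an interactive effects model is possible in finite samples, without learning either the factors or the dependence in the errors. In the static model a sign test on eigenvalues is consistent in the shortest panels that permit distribution-free inference. Under normality it is nearly rate optimal in long panels.

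The constants in the large $T$ theory are conservative. At $p=0.05$ the Gaussian critical value improves on the binomial one only when $T$ exceeds roughly 500, so in most applications the binomial value is the relevant one. The paper does not determine the sharp Gaussian critical value, or whether the term $\sqrt{\log T}$ can be removed under Assumption SP. Unrestricted unit-specific serial correlation and general predetermined regressors are not covered.

## Appendix A. Proofs for Section 3

### A.1 Proof of Proposition 1

The proof uses the diameter theorem of Kleitman (1966): a subset of $\{-1,1\}^T$ with Hamming diameter at most $2h<T$ has at most $\sum_{i\le h}\binom Ti$ elements.

Let $\xi$ be uniform on $\{-1,1\}^T$ and independent of $\eta$. Then $\eta\,\mathrm{diag}(\xi)$ has the same law as $\eta$. Fix $\eta$ and set
$$g(\xi):=\mathrm{sig}\big(A^\top\eta\,\mathrm{diag}(\xi)\Psi J\big).$$
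By (S1) the function $g$ is odd. By (S2), changing one sign changes $g$ by at most $2$.

Suppose that $g(\xi)\ge m$ and $g(\xi^*)\ge m$. Then $g(\xi)-g(-\xi^*)\ge2m$, so $\xi$ and $-\xi^*$ differ in at least $m$ places. Hence $\xi$ and $\xi^*$ differ in at most $T-m$ places.

The set $\{g\ge m\}$ is therefore empty if $m>T$. Otherwise Kleitman's theorem bounds its probability by $\Pr(\mathrm{Bin}_T\le(T-m)/2)$. The same bound holds for $\{g\le-m\}$. ∎

### A.2 Proof of Proposition 2

Every $f\in\mathcal L$ has oscillation at most $T$, so
$$L:=\sup_{f\in\mathcal L}\big\|\mathbb E[f(U)U]\big\|_F$$
is finite. The class $\mathcal L$ is closed under the maps $f\mapsto f(A+s\,\cdot)$. The main task is to show that $L\le2$.

Write $f(U)=\sum_{j\ge0}f_j(U)$ for the Hermite (Wiener chaos) expansion, and put $w_j:=\mathbb Ef_j^2$. In particular $w_1=\|\mathbb E[f(U)U]\|_F^2$. The standard facts about this expansion that are used below can be found in Janson (1997).

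*Step 1: $L$ controls every order.* For $0<s<1$, Mehler's formula gives
$$F(A):=\mathbb Ef(\sqrt s\,A+\sqrt{1-s}\,U)=\sum_js^{j/2}f_j(A).$$
Differentiating the normal density gives
$$\nabla F(A)=\sqrt{\frac{s}{1-s}}\ \mathbb E\big[f(\sqrt s\,A+\sqrt{1-s}\,U)\,U\big].$$
Thus $\|\nabla F\|_F^2\le L^2s/(1-s)$ everywhere. Since $\mathbb E\|\nabla F(U)\|_F^2=\sum_jjs^jw_j$, it follows that
$$\sum_{j\ge1}jw_js^{j-1}\le\frac{L^2}{1-s}. \tag{A.1}$$

*Step 2: $L\le2$.* Take $f\in\mathcal L$ with $w_1>0$. Write the singular value decomposition
$$\bar H:=\mathbb E[f(U)U]/\sqrt{w_1}=\sum_ih_ia_ib_i^\top,\qquad\sum_ih_i^2=1 .$$
With independent random signs $\xi_i$, define the rank one matrix
$$\Delta:=\Big(\sum_i\sqrt{h_i}\,\xi_ia_i\Big)\Big(\sum_i\sqrt{h_i}\,\xi_ib_i\Big)^\top .$$
Then $\mathbb E\Delta=\bar H$. For an independent copy $\Delta^*$, we have $\langle\Delta,\Delta^*\rangle=(\sum_ih_i\xi_i\xi_i^*)^2$. Even moments of such sign sums are at most the normal ones, so $\mathbb E\langle\Delta,\Delta^*\rangle^j\le(2j-1)!!$.

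The next calculation is the second moment computation for spiked matrices, as in Montanari, Reichman and Zeitouni (2015). The likelihood ratio of $U+z\Delta$ with respect to $U$ is
$$\mathbb E_\Delta\exp\big(z\langle\Delta,U\rangle-z^2\|\Delta\|_F^2/2\big)=\sum_jz^jZ_j(U).$$
Here $Z_j$ belongs to the $j$-th chaos, $Z_1=\langle\bar H,U\rangle$, and
$$\mathbb EZ_j^2=\frac{\mathbb E\langle\Delta,\Delta^*\rangle^j}{j!}\le c_j:=\frac{(2j-1)!!}{j!}.$$
The matrices $U+z\Delta$ and $U-z\Delta$ differ by rank one. Hence, for $z>0$,
$$1\ge\mathbb Ef(U+z\Delta)-\mathbb Ef(U-z\Delta)=2\sum_{j\text{ odd}}z^j\,\mathbb E[f_jZ_j]\ge2z\sqrt{w_1}-2\sum_{j=3,5,\dots}z^j\sqrt{w_jc_j}.$$
The Cauchy–Schwarz inequality and (A.1) now give
$$\sqrt{w_1}\le\frac1{2z}+\Big(\frac{L^2}{1-s}-w_1\Big)^{1/2}\Big(\sum_{j=3,5,\dots}\frac{c_j}{j}\Big(\frac{z^2}{s}\Big)^{j-1}\Big)^{1/2}.$$

Take $z^2=1/5$ and $s=3/5$. The first two terms of the last series are $5/54$ and $7/360$. Because $c_{j+1}<2c_j$, each later term is at most $4/9$ of the one before. The series is thus at most $5/54+7/200<0.128$. Letting $w_1$ approach $L^2$ yields
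$$L\le\sqrt5/2+\sqrt{0.192}\,L\le1.12+0.44L,$$
and so $L\le2$.

*Step 3: part (i).* The derivative of $t\mapsto\mathbb Ef(U+tH)$ is $\langle H,\mathbb E[f(U+tH)U]\rangle$. Its absolute value is at most $2\|H\|_F$ by Step 2.

*Step 4: high orders.* Let $u$ be uniform on $\{\pm T^{-1/2}\}^T$. For each value of $u$, let $\Pi_u$ denote conditional expectation given $U(I-uu^\top)$. Any two matrices with the same value of $U(I-uu^\top)$ differ by rank at most one. So $f$ conditionally ranges over an interval of length at most one, and
$$\mathbb E[f\,(I-\Pi_u)f]\le\tfrac14. \tag{A.2}$$

Identify the $j$-th chaos with the symmetric tensors in $(\mathbb R^n\otimes\mathbb R^T)^{\otimes j}$. On this space $\Pi_u$ acts as $(I-I_n\otimes uu^\top)^{\otimes j}$. Let $E_{ab}$ be the sum, over the $j$ tensor positions, of $I_n\otimes e_ae_b^\top$ acting in that position. Define
$$N_u:=\sum_{a,b}u_au_bE_{ab}=\frac jTI+\sum_{a<b}u_au_b(E_{ab}+E_{ba}).$$
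This is a sum of $j$ commuting orthogonal projections, and $\Pi_u$ is the projection onto its kernel. Since $2x-x^2\le1$, for every real $t$ we have
$$I-\Pi_u\succeq2tN_u-t^2N_u^2. \tag{A.3}$$

Clearly $\mathbb E_uN_u=(j/T)I$. For the second moment, note that $E_{ba}=E_{ab}^\top$, which gives
$$(E_{ab}+E_{ba})^2\preceq2(E_{ab}E_{ba}+E_{ba}E_{ab}).$$
Moreover, $\sum_{a,b}E_{ab}E_{ba}$ equals $jT\,I$ plus $j(j-1)$ operators that each exchange two of the $\mathbb R^T$ factors. Each exchange has norm one. Therefore
$$\mathbb E_uN_u^2=\frac1{T^2}\Big(j^2I+\sum_{a<b}(E_{ab}+E_{ba})^2\Big)\preceq\frac{3j^2+2jT}{T^2}I .$$
Average (A.3) over $u$ with $t=T/(2T+3j)$. This gives $\mathbb E_u(I-\Pi_u)\succeq\frac{j}{2T+3j}I$ on the $j$-th chaos. By (A.2),
$$\sum_{j\ge1}\frac{j}{2T+3j}\,w_j\le\frac14. \tag{A.4}$$

*Step 5: part (ii).* Integrating (A.1) over $0<s<1-1/T$ gives $\sum_{j\ge1}(1-1/T)^jw_j\le4\log T$. For every $j\ge1$,
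$$1-\frac{5j}{2T+3j}=\frac{2(T-j)}{2T+3j}\le\max\Big\{1-\frac jT,0\Big\}\le\Big(1-\frac1T\Big)^j .$$
Multiply by $w_j$, sum, and use (A.4). The result is $\sum_{j\ge1}w_j\le5/4+4\log T$.

*Step 6: part (iii).* Rank is a nonnegative lower semicontinuous cost. By Kantorovich duality (Villani, 2009, Theorems 4.1 and 5.10), the smallest expected rank over all couplings is attained. It equals the supremum of $\mathbb E\phi(U+H)-\mathbb E\psi(U)$ over bounded continuous functions with $\phi(A)-\psi(A^*)\le\mathrm{rank}(A-A^*)$.

For such a pair, put $f(A):=\sup_D\{\phi(A+D)-\mathrm{rank}(D)\}$. This function is lower semicontinuous, belongs to $\mathcal L$, and satisfies $\phi\le f\le\psi$. Part (i) then bounds the supremum by $2\|H\|_F$. ∎

### A.3 Proof of Theorem 1

By (2.2), (2.3) and (S2), a test can reject the true value only if the corresponding $M_k$ has $|\mathrm{sig}(M_k)|\ge m$. With $m=m_S(p)$, Proposition 1 bounds the probability of this event by $p$.

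Under Assumption GA, $\mathrm{sig}(M_k)/2$ is a function of $U$ that belongs to $\mathcal L$ by (S2). It has mean zero by (S1). Proposition 2(ii) and Chebyshev's inequality bound the probability by $4v_T/m^2$, which is at most $p$ when $m=m_G(p)$.

Part (i) involves one test. Part (ii) follows from a union bound over $K+1$ tests. ∎

## Appendix B. Proofs for Section 4

### B.1 Proof of Proposition 3

*(i)* By (2.2) and (S2),
$$\mathrm{sig}\big(A_k^\top Y-(\beta_k^0-\delta)I\big)\ge\mathrm{sig}(M_k+\delta I)-2R\ge2R+m .$$
So at most $(T-2R-m)/2=\ell-1$ of the eigenvalues $\hat\mu_j$ lie below $\beta_k^0-\delta$. The upper endpoint is handled in the same way.

*(ii)* Let $W$ be the $T\times T$ matrix with ones on the first superdiagonal and zeros elsewhere. Put $G:=(I-\alpha^0W)^{-1}W$, so that $\|G\|_2\le1/(1-|\alpha^0|)$. Since $Y_L=YW+y_0e_1^\top$, solving (2.1) gives
$$Y_L=\Big(\sum_l\beta_l^0X_l+\Gamma+\varepsilon\Big)G+y_0e_1^\top(I+\alpha^0G).$$
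With $d:=\alpha^0-\alpha$, it follows that
$$B_k(\alpha)=\beta_k^0I+M_k+d(\beta_k^0I+M_k)G+A_k^\top\big\{\Gamma(I+dG)+d\,y_0e_1^\top(I+\alpha^0G)\big\}. \tag{B.1}$$
The last term has rank at most $R+1$.

Reading off entries gives $J_1^\top GJ_2=(I-Z)^{-1}$, where $Z$ is $(\alpha^0)^2$ times the $q\times q$ version of $W$. Its symmetric part is at least $I/2$, because
$$(I-Z)^{-1}+(I-Z^\top)^{-1}-I=(I-Z^\top)^{-1}(I-Z^\top Z)(I-Z)^{-1}\succeq0 .$$
By (4.1), $\|M_1G\|_2\le|\beta_1^0|/4$. So if $d\beta_1^0\ge4\delta$, then
$$\mathrm{sym}\big(dJ_1^\top(\beta_1^0I+M_1)GJ_2\big)\succeq\delta I .$$
Properties (S2) and (S3) then give
$$\mathrm{sig}(B_0(\alpha))\ge\mathrm{sig}(M_0+\delta I)-2(R+1)\ge2R+m,$$
and $\alpha$ is rejected. The case $d\beta_1^0\le-4\delta$ is symmetric. This proves the first bound in (4.2).

For the remaining values of $\alpha$, the third term of (B.1) has norm at most
$$\delta+\frac{4\delta|\beta_k^0|}{(1-|\alpha^0|)|\beta_1^0|}.$$
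If $|\beta_k-\beta_k^0|$ exceeds this quantity by $\delta$ or more, the same argument gives $|\mathrm{sig}(B_k(\alpha)-\beta_kI)|\ge2R+m$. ∎

### B.2 Proof of Theorem 2

Suppose that (4.3) holds. Then $T-4R$ is positive and $m_S(p)\le T-4R$. Every $\delta>\|M_k\|_2$ is therefore a $(4R+m)$-margin of $M_k$. Proposition 3(i) and Theorem 1 give the claims about $\hat I_k$.

Now suppose that (4.3) fails, and let $I_n$ be a consistent sequence of intervals. Consider the model with $\beta^0=0$ and
$$\varepsilon=X_k\,\mathrm{diag}(\xi)+U,$$
where $\xi$ is a uniform sign vector and $U$ is an independent standard normal matrix. Assumption SY holds with $\Psi=I$.

Let $\mathcal E$ be the event that, for some $s\in\{-1,1\}$, at most $2R$ entries of $\xi$ differ from $s$. Then
$$\Pr(\mathcal E)=\min\{1,\,2\Pr(\mathrm{Bin}_T\le2R)\}>p .$$
On $\mathcal E$, write $\mathrm{diag}(\xi)=sI+D_1+D_2$, where $D_1$ and $D_2$ are diagonal with rank at most $R$. Set $\Gamma:=-X_kD_1$ on $\mathcal E$, and $\Gamma:=0$ otherwise. Assumption MD holds.

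Conditionally on any one of the finitely many $\xi\in\mathcal E$, the data are
$$Y=sX_k+X_kD_2+U .$$
This is a model with slope $s$, a nonrandom factor term of rank at most $R$, and standard normal errors. By consistency, $I_n$ excludes zero with conditional probability tending to one. The upper limit of its coverage is thus at most $1-\Pr(\mathcal E)<1-p$, so $I_n$ is not valid. ∎

### B.3 Proof of Proposition 4

In this proof $C$ denotes an absolute constant that may change from line to line.

*Step 1: removing the small eigenvalues.* Let $\mathcal V$ be the orthogonal complement of the exceptional eigenvectors of $P$ and $Q$, with orthogonal projection $\Pi_{\mathcal V}$. Its codimension is at most $q/8$, and $P,Q\succeq\Pi_{\mathcal V}/\kappa$. Choose $\epsilon\in(0,1)$ so that $P,Q\succeq(\epsilon/\kappa)I$, and set
$$D:=\Pi_{\mathcal V}+\epsilon(I-\Pi_{\mathcal V}).$$
Then $D\preceq I$ and $P,Q\succeq D/(2\kappa)$. By (S3) and (S4),
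$$\mathrm{sig}(M+\delta I)\ge\mathrm{sig}(M+\delta D)=\mathrm{sig}(D^{-1/2}MD^{-1/2}+\delta I).$$
The quadratic forms of $D^{-1/2}PD^{-1/2}$ and $D^{-1/2}QD^{-1/2}$ are at most one on unit vectors of $\mathcal V$. After replacing $P$ and $Q$ by these matrices, we may therefore assume that
$$P,Q\succeq I/(2\kappa),\quad\text{and each has at most }q/8\text{ eigenvalues above }1 .$$

Let $\lambda_1,\dots,\lambda_q$ be the eigenvalues of $S:=\mathrm{sym}(M)$. For $t,\tau>0$, define
$$a(t):=\mathbb E\,\#\{i:|\lambda_i|<t\},\qquad N(\tau):=\mathbb E\sum_i\frac{\tau^2}{\lambda_i^2+\tau^2}.$$
The law of $S$ is symmetric and has a density, so $a(t)=\mathbb E\,\mathrm{sig}(M+tI)$. Proposition 2(i), applied with $H=tP^{-1/2}Q^{-1/2}$, gives
$$a(t)\le8\kappa t\sqrt q. \tag{B.2}$$
Bounds of this type are known as Wegner estimates; see Aizenman et al. (2017).

*Step 2: separating the large eigenvalues.* Write $P=P_0+P_1$, where $P_0$ is obtained by truncating the eigenvalues of $P$ at one. Write $Q=Q_0+Q_1$ in the same way. With independent standard normal matrices $U_0,U_1,U_2$, we can represent $S=S_0+S_1$, where
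$$S_0:=\mathrm{sym}\big(P_0^{1/2}U_0Q_0^{1/2}\big),\qquad S_1:=\mathrm{sym}\big(P_1^{1/2}U_1Q^{1/2}+P_0^{1/2}U_2Q_1^{1/2}\big).$$
The rank of $S_1$ is at most $q/2$. Let $\Pi$ be the orthogonal projection onto its kernel, and let $\mathcal G:=(S-i\tau I)^{-1}$. Then $\mathrm{Im}\,\mathcal G\succeq0$ and
$$N(\tau)=\tau\,\mathbb E\,\mathrm{tr}(\mathrm{Im}\,\mathcal G)=\tau^2\,\mathbb E\|\mathcal G\|_F^2 .$$

For $\Theta\in\{\Pi,P_0,Q_0,\Pi P_0,\Pi Q_0\}$, put $h_\Theta:=\tau\,\mathrm{tr}(\Theta\mathcal G)$. Reversing the signs of $U_0,U_1,U_2$ leaves $\Theta$ unchanged and sends $\mathcal G$ to $-\overline{\mathcal G}$. So $\mathbb Eh_\Theta$ is purely imaginary. As $\|\Theta\|_2\le1$ and $\mathrm{Im}\,\mathcal G\succeq0$, this gives $|\mathbb Eh_\Theta|\le N(\tau)$.

Next, stack $U_0,U_1,U_2$ into a $3q\times q$ matrix and consider a rank one change in it. This changes $S$ and $\mathcal G$ by rank at most $6$. It changes $S_1$ by rank at most $4$, and hence $\Pi$ by rank at most $8$. Since $\|\tau\Theta\mathcal G\|_2\le1$, the change in $h_\Theta$ is at most $28$ in modulus. Applying Proposition 2(ii) to the real and imaginary parts gives
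$$\mathbb E|h_\Theta|^2\le N(\tau)^2+Cv_q. \tag{B.3}$$

*Step 3: a lower bound for $N$.* This step uses Gaussian integration by parts for resolvents, as in Khorunzhy, Khoruzhenko and Pastur (1996). Because $\Pi S_1=0$,
$$\mathrm{tr}\,\Pi=\mathrm{tr}(\Pi S_0\mathcal G)-ih_\Pi .$$
For a nonrandom complex symmetric matrix $Z$,
$$\mathcal S(Z):=\mathbb E[S_0ZS_0]=\tfrac14\big\{P_0\,\mathrm{tr}(Q_0Z)+Q_0\,\mathrm{tr}(P_0Z)+P_0ZQ_0+Q_0ZP_0\big\}.$$
The projection $\Pi$ does not depend on $U_0$. Integration by parts in $U_0$ therefore gives
$$\mathbb E\,\mathrm{tr}(\Pi S_0\mathcal G)=-\mathbb E\,\mathrm{tr}\big(\Pi\,\mathcal S(\mathcal G)\,\mathcal G\big).$$
The trace on the right has modulus at most
$$\frac{|h_{Q_0}||h_{\Pi P_0}|+|h_{P_0}||h_{\Pi Q_0}|}{4\tau^2}+\frac12\|\mathcal G\|_F^2 .$$
Using $\mathrm{tr}\,\Pi\ge q/2$ and (B.3), we obtain
$$\frac q2\le N(\tau)+\frac{N(\tau)^2+N(\tau)+Cv_q}{2\tau^2}.$$
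Hence either $N(\tau)>q/4$, or $\tau^2q/2\le N(\tau)^2+N(\tau)+Cv_q$. In both cases,
$$N(\tau)\ge\tfrac12\tau\sqrt q-C\sqrt{v_q}\qquad\text{for }0<\tau\le\tfrac14\sqrt q. \tag{B.4}$$

*Step 4: conclusion.* By the monotonicity of $a$ and (B.2),
$$N(\tau)=\int_0^\infty a(t)\frac{2\tau^2t}{(t^2+\tau^2)^2}\,dt\le a(\delta)+\frac{16\kappa\tau^2\sqrt q}{\delta}.$$
Take $\tau:=\delta/(64\kappa)$, which is at most $\sqrt q/4$. The last term then equals $\tau\sqrt q/4$. With (B.4), this gives
$$a(\delta)\ge\frac{\tau\sqrt q}{4}-C\sqrt{v_q}=\frac{\delta\sqrt q}{256\kappa}-C\sqrt{v_q}.\qquad∎$$

### B.4 Proof of Theorem 3

For $k\ge1$, the matrix $C_0^{-3/2}\sqrt n\,M_k$ has the law of $P^{1/2}UQ^{1/2}$, where
$$P:=nA_k^\top\Sigma_nA_k/C_0^2,\qquad Q:=\Sigma_T/C_0 .$$
For $M_0$ the same holds with $J_1^\top PJ_1$ and $J_2^\top QJ_2$, taking $k=1$ in $P$.

Consider the vectors $x\in\mathbb R^T$ for which $e_k\otimes x$ is orthogonal to the exceptional eigenvectors of $\mathscr X^\top\mathscr X/n$, and $A_kx$ is orthogonal to those of $\Sigma_n$. They form a subspace of codimension at most $T/100$, on which
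$$C_0^{-4}\|x\|^2\le x^\top Px\le\|x\|^2 .$$
By the Courant–Fischer theorem, $P$ and $J_1^\top PJ_1$ each have at most $T/50$ eigenvalues outside $[C_0^{-4},1]$. The same is true of $Q$ and $J_2^\top QJ_2$.

In this proof let $q$ denote the dimension of the matrix $M_k$ under consideration. Taking $c\le1$ ensures $T\ge2$, so $q\ge T/3$ and $T/50\le q/16$. Proposition 4 therefore applies with $\kappa=C_0^4$.

Put $j:=4R+2+m$ and
$$b:=j+C_1\sqrt{v_T}+2\sqrt{2(K+1)v_T/\gamma}.$$
Since $m\le2\sqrt{(K+1)v_T/p}+2$, the number $b$ is at most a constant times $R+\sqrt{v_T}$. So $b\le q/16$ if $c$ is small enough.

By Proposition 4, the shift
$$\delta^*:=\frac{256\,\kappa\,C_0^{3/2}\,b}{\sqrt{nq}}$$
satisfies $\mathbb E\,\mathrm{sig}(M_k+\delta^*I)\ge b-C_1\sqrt{v_T}$. By Proposition 2(ii), this signature has variance at most $4v_T$. Chebyshev's inequality gives
$$\Pr\big(\mathrm{sig}(M_k+\delta^*I)<j\big)\le\frac{\gamma}{2(K+1)} .$$
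By symmetry, the same bound holds for the event $\mathrm{sig}(M_k-\delta^*I)>-j$.

Choose $C$ so that $\delta\ge\delta^*$ for each of the $K+1$ matrices. By (S3) and a union bound, $\delta$ is a $j$-margin of all of $M_0,\dots,M_K$ with probability at least $1-\gamma$. Proposition 3 completes the proof. ∎

### B.5 Proof of Theorem 4

Let $\mathcal I$ be the Gram matrix of the $K$ matrices $\Sigma_n^{-1/2}X_l\Sigma_T^{-1/2}$, so that $\mathrm{se}_k^2=(\mathcal I^{-1})_{kk}$. For $d\in\mathbb R$, put
$$h:=d\,\mathcal I^{-1}e_k/\mathrm{se}_k,\qquad H:=\Sigma_n^{-1/2}\Big(\sum_lh_lX_l\Big)\Sigma_T^{-1/2}.$$
Then $h_k=d\,\mathrm{se}_k$ and $\|H\|_F=|d|$.

By Proposition 2(iii), there is a coupling $(U,U^*)$ for which
$$\Gamma^*:=\Sigma_n^{1/2}(U-H-U^*)\Sigma_T^{1/2}$$
has expected rank at most $2|d|$. The data generated with slope $\beta^0$ and $\Gamma=0$ can be rewritten as
$$Y=\sum_l(\beta_l^0+h_l)X_l+\Gamma^*+\Sigma_n^{1/2}U^*\Sigma_T^{1/2}.$$

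Define $Y^*$ by replacing $\Gamma^*$ with zero whenever its rank exceeds $R$. Then $Y^*$ satisfies Assumptions MD and GA with slope $\beta^0+h$. By Markov's inequality, $\Pr(Y^*\ne Y)\le2|d|/(R+1)$. The coverage of $I$ under $Y^*$ therefore implies
$$\Pr\big(\beta_k^0+d\,\mathrm{se}_k\in I(Y)\big)\ge1-p-\frac{2|d|}{R+1}.$$
Integrating over $d$, as in Pratt (1961), gives
$$\mathbb E[\mathrm{length}(I)]\ge\mathrm{se}_k\int_{\mathbb R}\max\Big\{1-p-\frac{2|x|}{R+1},\,0\Big\}dx=\tfrac12(1-p)^2(R+1)\,\mathrm{se}_k.\qquad∎$$
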